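\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Ls}{L^{\sharp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}
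\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Orientation of Instanton Moduli Spaces on Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the obstruction to orienting moduli spaces of unitary instantons
on an arbitrary closed oriented 4-orbifold.  It is a sum of winding numbers
along the one-dimensional strata.  It vanishes for $SU(2)$, but not in
general: we exhibit a nonorientable moduli space of $U(2)$ instantons, and we
characterize the orbifolds on which the obstruction vanishes for every vector
bundle.  When the isotropy groups act diagonally we construct orientations
which are consistent with gluing.  As a consequence, the $SU(3)$ instanton
homology of webs and foams is defined over the integers as a projective
functor.  This settles a question left open by Kronheimer and Mrowka.
\end{abstract}
\maketitle

Kronheimer and Mrowka~\cite{KM4} use $SU(3)$ gauge theory to attach a vector
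space $\Ls(Y,K)$ to a trivalent graph, or \emph{web}, $K$ in a
3-manifold~$Y$.  A cobordism of webs, or \emph{foam}, induces a linear map.
Webs and foams enter as the singular sets of orbifolds, and the ground field
has two elements.  In their introduction they raise the possibility that
$\Ls$ can be defined over~$\ZZ$, at least with maps determined up to sign.
They note that the moduli spaces which define the groups, as opposed to the
cobordism maps, are orientable, and they leave the question open.  In this
paper we construct the integral theory (Theorem~\ref{thm:webs}).

Two things are required.  Each moduli space of instantons must be orientable,
and the orientations for bundles of different topological types must be
related in a way which respects gluing.  On a 4-manifold both are provided by
work of Donaldson~\cite{D1}.  His argument uses excision to move the problem
to a complex surface.  That cannot be done near a curve along which the
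isotropy group is not cyclic, since there the orbifold has no almost complex
structure even locally.  Foams have such curves, called \emph{seams}.

It turns out that the difficulty is real.  On any closed oriented 4-orbifold
we show that a unitary gauge transformation reverses orientation exactly when
a certain winding number along the seams is odd (Theorem~\ref{thm:formula}).
Only even-dimensional irreducible representations of the isotropy groups
contribute to this number.  It follows that $SU(2)$ moduli spaces are always
orientable, as are the moduli spaces for vector bundles over orbifolds with
abelian isotropy.  But Donaldson's theorem does not extend to all orbifolds.
On a quotient of $S^2\times T^2$ by the dihedral group of order six there is
a moduli space of $U(2)$ instantons with a component which is a closed
nonorientable 3-manifold, cut out transversely (Theorem~\ref{thm:example}).
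The cause is a M\"obius band in the singular set.  In general, the
obstruction vanishes for all vector bundles if and only if every singular
surface of cone order at least three which ends on a seam is orientable
(Theorem~\ref{thm:criterion}).

Section~\ref{sec:1} fixes the language.  In~\S\ref{sec:2} we rewrite the
determinant line as a Pfaffian line.  The symbol which defines the Pfaffian
has a universal deformation, available wherever there is an almost complex
structure, which removes that region from the problem.  In~\S\ref{sec:3} we
remove everything but a neighborhood of a graph, and we compute the
contribution of each edge.  The criterion and the example are
in~\S\ref{sec:4}.  In~\S\ref{sec:5} the same deformation compares different
bundles (Theorem~\ref{thm:consistent}), and we apply this to webs and foams.

As far as we know, the closest earlier results are those of Kronheimer and
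Mrowka for connections which are singular along a smooth
surface~\cite{KM1,KM2,KM3}; the surface in~\cite{KM3} may be nonorientable.
For manifolds and general structure groups see~\cite{JTU}.  Several of our
tools are borrowed.  Freed, Hopkins, and Teleman~\cite{FHT} obtain
orientations consistent with gluing, for flat connections on surfaces, from a
complex structure on a universal symbol; we use this technique with a complex
structure which is only partly defined.  The localization of a mod~2 index to
the singularities of an auxiliary field is due to Atiyah and
Dupont~\cite{A2,AD}, and Zhang~\cite{Z} treats a case in which the
singularities are circles.  Upmeier~\cite{U} develops excision for
determinant and Pfaffian lines in terms of symbols of order zero.

\section{Gauge Theory on Orbifolds}\label{sec:1}

\subsection*{Strata}

Orbifolds are smooth, effective, oriented, and Riemannian.  Let $X$ be a
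closed connected 4-orbifold.  The isotropy group of $x\in X$ is a finite
subgroup $G_x\subset SO(4)$.  If it is nontrivial, its fixed subspace has
dimension $2$, $1$, or~$0$.  We call the connected components of the
corresponding subsets of~$X$ \emph{facets}, \emph{seams}, and \emph{corners}.
On a facet $G_x$ is a cyclic group of rotations of the normal plane, and its
order is the \emph{order} of the facet.  A seam is a circle or an open arc.
On a seam $G_x$ is a noncyclic subgroup of~$SO(3)$, so it is a dihedral group
$D_n$ of order $2n\ge4$ or one of $A_4$, $S_4$,~$A_5$.

The space $X$ has arbitrarily fine triangulations in which the closures of
the strata are subcomplexes and each closed simplex~$\Delta$ lifts to a
chart~\cite{MP}.  We use only such triangulations.  After a barycentric
subdivision we may assume that no simplex has two edges which lie in seams.
Write $G_\Delta$ for the isotropy group on the interior of~$\Delta$; it is
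trivial if $\dim\Delta\ge3$.  A section of an orbifold fiber bundle can be
built one simplex at a time.  The step at~$\Delta$ is to extend a map
from~$\partial\Delta$ to the $G_\Delta$-fixed part of the fiber.

\subsection*{Bundles}

The application to webs requires projective bundles.  So we allow the unitary
transition functions of a \emph{bundle}~$E$ of rank~$N$ to satisfy the
cocycle condition only up to a fixed 2-cocycle of $N^{\text{th}}$ roots of
unity, the \emph{twist}.  Every orbifold $PU(N)$-bundle arises this way.  We
say \emph{vector bundle} when the twist is trivial, and \emph{$SU(N)$-bundle}
when the transition functions have determinant one.  The fiber $E_x$ is a
projective representation of~$G_x$.  Two bundles $E,F$ are \emph{locally
isomorphic} if they have the same twist and $E_x\cong F_x$ for all~$x$.  In
that case $\Hom(F,E)$ is a vector bundle.

Let $\ad E\subset\End E$ be the real vector bundle of traceless
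skew-Hermitian endomorphisms.  The gauge group $\G(E)$ is the group of unitary
sections of~$\End E$, and $\G_1(E)$ is the subgroup of determinant one.

\subsection*{The orientation problem}

For a Euclidean vector bundle $V\to X$ with connection~$A$ consider
\begin{equation}\label{eq:D}
  D_V=-d_A^*\oplus\sqrt2\,d_A^+\colon
  \Omega^1(V)\longrightarrow\Omega^0(V)\oplus\Omega^+(V).
\end{equation}
Let $\Lambda(V)$ be the two-element set of orientations of its determinant
line, graded by the parity of the index.  It does not depend on the
connection or on the metric, since these vary in contractible spaces.  If $V$
is complex, then $\Lambda(V)$ is even and contains the complex orientation.

An element $g\in\G(E)$ acts on $\Lambda(\ad E)$ by a sign, which depends only
on its homotopy class.  This defines the \emph{orientation character}
\begin{equation*}
  \sign\colon\G(E)\longrightarrow\{\pm1\}.
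\end{equation*}
The determinant line bundle over the space of irreducible connections modulo
$\G(E)$, or modulo $\G_1(E)$, is trivial if and only if $\sign$ is trivial on
that group.  On the regular part of the instanton moduli space this line
bundle is the orientation bundle~\cite[\S5.4]{DK}.  (For $U(N)$-connections
the trace adds a constant operator, which we may ignore.)

\section{Pfaffians and Localization}\label{sec:2}

\subsection*{Skew operators}

Let $Q$ be a skew-adjoint Fredholm operator on a real Hilbert space.  Define
$\Pf(Q)$ to be the set of two orientations of~$\ker Q$, graded by the parity
of the dimension.  For small $r>0$ the spectral subspace $\{|Q|<r\}$ is the
sum of $\ker Q$ and a finite dimensional space on which
$\langle Q\,\cdot,\cdot\rangle$ is symplectic.  Hence $\Pf(Q)$ is also the
set of orientations of this spectral subspace, and so the sets $\Pf(Q)$ form
a double cover of the space of all~$Q$.  If
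\begin{equation}\label{eq:Q}
  Q=\begin{pmatrix}0&-D^*\\ D&0\end{pmatrix},
\end{equation}
it is the cover of orientations of the determinant line of~$D$: list a basis
of~$\ker D$, and then a basis of~$\ker D^*$ in reverse order.

Now let $U$ be an orbifold, not necessarily compact, with a Euclidean vector
bundle.  A \emph{skew symbol} is a continuous endomorphism $s(x,\xi)$ of the
complexified bundle, defined for unit covectors~$\xi$, such that
\begin{equation*}
  s^*=-s,\qquad s^2=-1,\qquad s(x,-\xi)=\overline{s(x,\xi)},
\end{equation*}
and $s$ is independent of~$\xi$ outside a compact set.  A \emph{quantization}
of~$s$ is a real skew-adjoint operator on $L^2$ sections, with principal
symbol~$s$, which is the sum of a bundle map and a compactly supported
pseudodifferential operator of order zero.  (On an orbifold such operators
are assembled from invariant operators in charts~\cite{K}.  We admit norm
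limits with fixed support, to allow continuous symbols.)  The quantizations
of~$s$ are Fredholm, differ from each other by compact operators, and form a
nonempty convex set.  They therefore determine a single set~$\Pf(s)$, with
the following properties.

\begin{enumerate}[(P1)]
\item A path of skew symbols, independent of~$\xi$ outside a fixed compact
set, induces a bijection which depends only on the homotopy class of the
path.
\item $\Pf(s\oplus s')=\Pf(s)\otimes\Pf(s')$.
\item An orthogonal isomorphism of Hilbert spaces which intertwines
quantizations of $s$ and~$s'$ modulo compact operators induces a bijection
$\Pf(s)\to\Pf(s')$.  The bijection is constant along norm continuous paths of
such isomorphisms.
\item If $s$ is independent of~$\xi$ outside a compact subset of an open set
$U'\subset U$, then $\Pf(s)=\Pf(s|_{U'})$.
\end{enumerate}

\noindent
The first three follow from the definition and the lifting of paths to a
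double cover.  For the last, choose the pseudodifferential part to be
supported in~$U'$.  The quantization is then the direct sum of an operator on
$L^2(U')$ and an invertible bundle map on $L^2(U\setminus U')$.

\subsection*{The universal symbol}

Identify $\RR^4$ with the quaternions, so that
$SO(4)=(Sp(1)\times Sp(1))/\pm1$ acts on $\Lambda^1=\HH$ by
$v\mapsto q_-v\bar q_+$ and on $\Lambda^0\oplus\Lambda^+=\RR\oplus\Imag\HH$
by $v'\mapsto q_+v'\bar q_+$.  The symbol of~\eqref{eq:D} is then $\sqrt{-1}$
times the map $v\mapsto\bar\xi v$.  On
$W=\Lambda^1\oplus(\Lambda^0\oplus\Lambda^+)$ define
\begin{equation*}
  a(\xi)(v,v')=(\xi v',\,\bar\xi v),\qquad
  c(\omega)(v,v')=(v\omega,\,-v'\omega)
\end{equation*}
for $\xi\in\Lambda^1$ and $\omega\in\Lambda^+$.  These formulas are
$SO(4)$-equivariant, so they make sense on every oriented 4-orbifold.  The
map $a(\xi)$ is symmetric, $c(\omega)$ is skew, and
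\begin{equation}\label{eq:clifford}
  a(\xi)^2=|\xi|^2,\qquad c(\omega)^2=-|\omega|^2,\qquad
  a(\xi)c(\omega)+c(\omega)a(\xi)=0 .
\end{equation}
Form~\eqref{eq:Q} from $D_V(1+D_V^*D_V)^{-1/2}$.  The result is a
quantization of $ia(\xi)\otimes1_V$, and hence
$\Lambda(V)=\Pf(ia\otimes 1_V)$.

A unit section $\omega$ of~$\Lambda^+$ is the same as an orthogonal almost
complex structure which induces the orientation.  By~\eqref{eq:clifford}, for
any function $f$ with values in $[0,\pi/2]$ and support in the domain
of~$\omega$,
\begin{equation}\label{eq:sf}
  s_f=i\cos f\;a(\xi)+\sin f\;c(\omega)
\end{equation}
is a skew symbol on~$X$.  Where $f=\pi/2$ it does not depend on~$\xi$.

\begin{definition}\label{def:local}
Let $P\subset X$ be compact, $\omega$ a unit section of~$\Lambda^+$ defined
near~$P$, and $V$ a Euclidean vector bundle over $X\setminus P$.  Choose $f$
as above with $f=\pi/2$ near~$P$, and set
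\begin{equation*}
  \Lambda_{P,\omega}(V)=\Pf\bigl(s_f|_{X\setminus P}\otimes1_V\bigr).
\end{equation*}
\end{definition}

\noindent
The admissible functions~$f$ form a convex set, so by~(P1) the choice does
not matter.  If $P\subset P'$ and $\omega$ is defined near~$P'$, then a
function admissible for~$P'$ is admissible for~$P$, and (P4) gives
$\Lambda_{P,\omega}(V)\cong\Lambda_{P',\omega}(V)$.  These bijections are
transitive, and they commute with isomorphisms of~$V$.  In particular, if $V$
is defined on all of~$X$, comparison with the empty set gives
\begin{equation}\label{eq:localize}
  \Lambda(V)\xrightarrow{\;\cong\;}\Lambda_{P,\omega}(V).
\end{equation}
The right hand side has more symmetry than the left: an automorphism of~$V$
acts on it even if it is defined only on~$X\setminus P$.

\section{The Orientation Character}\label{sec:3}

\subsection*{Overview}

Let $g\in\G(E)$.  At a point~$x$ of a seam decompose
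$E_x=\bigoplus\rho\otimes\CC^{m_\rho}$ into isotypic parts.  Then
$g(x)=\bigoplus1\otimes g_\rho$ with $g_\rho\in U(m_\rho)$, and we put
\begin{equation*}
  \nu_g(x)=\prod_{\dim\rho\text{ even}}\det g_\rho\;\in U(1).
\end{equation*}
At any point of~$X$ the possible values of~$g$ form a product of unitary
groups, which is connected.  So after a homotopy $g=1$ at the corners, or
indeed at any given finite set of points.  Then $\nu_g$ is continuous on each
seam and tends to~$1$ at its ends, and thus it has a degree, defined up to
sign.  Set
\begin{equation}\label{eq:w}
  w(g)=\sum_{\text{seams }\gamma}\deg\bigl(\nu_g|_\gamma\bigr)\pmod 2 .
\end{equation}
In this section we prove that $\sign(g)=(-1)^{w(g)}$.  We first localize to a
neighborhood of the 1-skeleton~$\Gamma$ of a triangulation, where the sign
becomes a product over edges.  Then we add to $\ad E$ a complex vector
bundle.  This does not change the product, but it cancels the factors from
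all edges outside the seams.

\subsection*{Reduction to a graph}

Near a point of a seam with group $G\subset SO(3)$ there is a chart with
coordinates $(t,x)\in\RR\oplus\Imag\HH$, in which $G$ acts by conjugation.
Choose such a chart at one interior point of each edge which lies in a seam,
and choose the metric to be flat in these charts.  There
$\Lambda^+=\Imag\HH$, and off the seam we have the invariant \emph{radial}
section $x/|x|$.

\begin{lemma}\label{lem:omega}
There is a unit section $\omega$ of~$\Lambda^+$ over $X\setminus\Gamma$ which
is radial near the chosen points.  On each open triangle which lies in a
facet and has no edge in a seam, $\omega$ may be prescribed to be either of
the two invariant unit sections.
\end{lemma}

\begin{proof}
Suppose an edge $e$ of a simplex~$\Delta$ lies in a seam, and write $\Delta$
as a join $e*\Delta'$.  Let $R_\Delta$ consist of the points $(1-r)p+rq$,
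where $p$ lies in a short closed segment of~$e$ about the chosen point,
$q\in\Delta'$, and $0<r\le\delta$.  For other simplices put
$R_\Delta=\emptyset$.  For small $\delta$ and short segments the sets
$R_\Delta$ lie in the charts, and we define $\omega$ to be radial on them.

Now induct over the simplices.  At each step $\omega$ must be extended from
$A=(\partial\Delta\setminus\Gamma)\cup R_\Delta$ to $\Delta\setminus\Gamma$,
and it is enough that it be null homotopic on~$A$ as a map to the unit sphere
of $(\Lambda^+)^{G_\Delta}$.  If $\dim\Delta=2$, then $A$ is empty or
contractible and the sphere is $S^0$ or~$S^2$.  When $A$ is empty the choice
is free.  In higher dimensions the sphere is~$S^2$.  If $\dim\Delta=3$, then
$A$ consists of four open triangles, two of which may be joined
by~$R_\Delta$, and its components are contractible.  If $\dim\Delta=4$, then
$\partial\Delta\setminus\Gamma$ retracts to the complete graph on five
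vertices, and $R_\Delta$ fills in at most one triangle of that graph.  So $A$
has the homotopy type of a graph.  In every case the map is null homotopic.
\end{proof}

Fix such an~$\omega$.  For a Euclidean vector bundle $V$ defined near~$\Gamma$
write $\Lambda_\Gamma(V)=\Lambda_{X\setminus U,\omega}(V)$, where $U$ is any
small open neighborhood of~$\Gamma$.  An automorphism of $V|_\Gamma$ extends
to a neighborhood, and so does a homotopy.  Hence by~(P3) it acts on
$\Lambda_\Gamma(V)$ by a sign which depends only on its homotopy class.
Trivialize $V$ equivariantly along a lift of each edge~$e$, with fiber~$V_e$.
An automorphism which is the identity at the vertices is then a collection of
based loops, and we obtain a homomorphism
\begin{equation}\label{eq:edges}
  \prod_e\pi_1\bigl(O(V_e)^{G_e}\bigr)\longrightarrow\{\pm1\}.
\end{equation}
Suppose $M\subset V_e$ is an invariant subspace with an invariant orthogonal
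complex structure.  Let $\epsilon_e(M)$ be the value of~\eqref{eq:edges} on
the loop in which $z\in U(1)$ multiplies~$M$ and fixes~$M^\perp$.

\subsection*{The contribution of a seam}

We need two results from index theory.  First, a family $Q_p$ of real
skew-adjoint Fredholm operators over a compact space~$S$ has an index in
$KO^{-1}(S)=KO_c(S\times\RR)$, namely the index of the family $Q_p+u$,
$u\in\RR$.  This index determines the family up to homotopy~\cite{AS2}, and so
it determines the double cover~$\Pf(Q_p)$.  Second, the index of an
equivariant family of real elliptic operators depends only on the class of
the symbol in equivariant $KR$-theory, it is multiplicative, and the Bott
symbol $\lambda_n\in KR_{O(n)}(T\RR^n)$ has index~$1$~\cite{A1,AS1,AS3}.  We
apply these only on a manifold with an action of a finite group.

\begin{lemma}\label{lem:seam}
If $e$ lies in a seam with group~$G$, then
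$\epsilon_e(M)=(-1)^{\dim_\CC M^G}$.
\end{lemma}

\begin{proof}
Choose a tube $(I\times B)/G$ about a segment of~$e$, with $B\subset\RR^3$ an
open ball, such that $\omega$ is radial on a larger tube.  Choose $U$ so that
its part over~$I$ is this tube, and choose $f$ to depend there only on~$|x|$.
Our loop is represented by an automorphism $h$ over~$U$ which depends only
on~$t$ in the tube, and which is the identity near the ends of the tube and
outside it.  Embed $I$ in a circle.  The same formulas define a symbol and an
automorphism $h'$ over $U'=(S^1\times B)/G$.

On $L^2(U)\oplus L^2(U')$ the operator $h\oplus1$ differs from the identity
only in the tube.  Conjugate it there by the rotations which mix the two
copies of the tube.  This gives a path from $h\oplus1$ to $1\oplus h'$ of
operators which commute with the quantizations modulo compact operators.  By
(P2) and~(P3), $h$ and $h'$ act by the same sign.

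The sign of~$h'$ is the monodromy of~$\Pf$ for the family over a circle~$S$
defined by the mapping torus of~$h'$.  The summand $M^\perp$ gives a constant
family and may be dropped.  Let $\mathbf M\to S^1\times S$ be the mapping
torus for~$M$.  We compute the equivariant index on $S^1\times B$ and then
take its $G$-invariant part.  Deform $(\cos f\,\xi,\ \sin f\,x/|x|)$ linearly
to $(\xi,x)$.  The symbol class of $Q_p+u$ becomes
\begin{equation}\label{eq:theta}
  \bigl[\,ia(\xi)+c(x)+u\,\bigr]\otimes\mathbf M,\qquad
  \xi\in\RR\oplus\RR^3,\quad(u,x)\in\RR\oplus\RR^3 .
\end{equation}
By~\eqref{eq:clifford} the operators
\begin{equation*}
  \begin{pmatrix}0&-a(\xi)\\ a(\xi)&0\end{pmatrix},\qquad
  \begin{pmatrix}0&u-c(x)\\ u+c(x)&0\end{pmatrix}
\end{equation*}
make $W\oplus W$ a graded 16-dimensional module over the Clifford algebra
$C\ell_{4,4}\cong M_{16}(\RR)$, and the first factor of~\eqref{eq:theta} is
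the symbol attached to this module.  The Bott symbol $\lambda_4$ is attached
to the 16-dimensional module $\bigwedge^\bullet\RR^4$.  The two modules are
isomorphic, up to reversal of the grading.  The isomorphism is unique up to a
scalar, so it commutes with~$SO(3)$, which has no nontrivial real character.
Thus the first factor is $\pm\lambda_4=\pm\lambda_3\cdot[\,i\xi_0+u\,]$, where
$\xi_0$ is dual to~$t$.

Since $\lambda_3$ has index one, our index agrees up to sign with that of the
family on~$S^1$ with symbol $(i\xi_0+u)\otimes\mathbf M$.  The sign is
irrelevant, as $KO^{-1}(S)$ is killed by~$2$.  The invariant part of the
corresponding skew-adjoint family is
\begin{equation*}
  \frac{d}{dt}+ip\quad\text{on functions }\RR/2\pi\ZZ\to M^G,
  \qquad p\in\RR/\ZZ .
\end{equation*}
It is invertible except at $p=0$, where the kernel is~$M^G$.  As $p$ changes
sign so does the symplectic form on~$M^G$.  Hence the monodromy is
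$(-1)^{\dim_\CC M^G}$.
\end{proof}

\subsection*{The formula}

For locally isomorphic bundles $E,F$ define the Euclidean vector bundle
\begin{equation}\label{eq:V}
  V(E,F)=\ad E\;\oplus\;\Hom(F,E)\;\oplus\;\CC .
\end{equation}
A unitary automorphism $g$ of~$E$ induces an automorphism $\hat g$
of~\eqref{eq:V}.  It acts on the three summands by conjugation, by
composition, and by~$\det g$.

\begin{proposition}\label{prop:local}
Let $g$ be a unitary automorphism of~$E$ which is defined near~$\Gamma$ and
is the identity at the vertices.  Then $\hat g$ acts on
$\Lambda_\Gamma\bigl(V(E,F)\bigr)$ by $(-1)^{w(g)}$.
\end{proposition}

\begin{proof}
Both signs are homomorphisms on $\prod_e\pi_1\bigl(U(E_e)^{G_e}\bigr)$, so it
suffices to compare them on generators.  A generator is given by an edge~$e$
and a splitting $E_e=\rho\oplus R$ with $\rho$ irreducible; the loop
multiplies $\rho$ by $z\in U(1)$.  Put $d=\dim\rho$ and identify $F_e$
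with~$E_e$.  Then $\hat g$ multiplies each of
\begin{equation*}
  \Hom(R,\rho)\subset\ad E_e,\qquad
  \Hom(R,\rho)\oplus\End\rho\subset\Hom(F_e,E_e)
\end{equation*}
by~$z$, multiplies the summand $\CC$ by~$z^d$, and fixes the orthogonal
complement.  If two orthogonal subspaces of~$V_e$ are isomorphic as complex
representations, then a rotation of one into the other shows that
$\epsilon_e$ takes the same value on both.  So the two copies of
$\Hom(R,\rho)$ cancel, and the sign is
\begin{equation*}
  \epsilon_e(\End\rho)\;\epsilon_e(\CC)^d .
\end{equation*}
If $d=1$ the remaining factors cancel for the same reason.  If $d>1$, then
$G_e$ is not cyclic, so $e$ lies in a seam.  By Lemma~\ref{lem:seam} and
Schur's lemma the sign is then $(-1)^{1+d}$.  In both cases this agrees
with~\eqref{eq:w}.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $E$ be a bundle, possibly twisted, over a closed oriented 4-orbifold, and
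let $g\in\G(E)$ be the identity at the corners.  Then $\sign(g)=(-1)^{w(g)}$.
\end{theorem}

\begin{proof}
After a homotopy fixed at the corners, $g$ is the identity at all vertices
of~$\Gamma$.  The last two summands of $V(E,E)$ are complex and $\hat g$ is
complex linear on them.  Therefore $\hat g$ acts on $\Lambda(V(E,E))$ by
$\sign(g)$.  Now apply~\eqref{eq:localize} and Proposition~\ref{prop:local}.
\end{proof}

\begin{corollary}\label{cor:orientable}
\begin{enumerate}[(i)]
\item If the irreducible summands of $E_x$ have odd dimension for every~$x$
in a seam, then $\sign$ is trivial on~$\G(E)$.  This holds for every bundle
if there are no seams, and for every vector bundle if the isotropy groups are
abelian.
\item If $E$ has rank two, then $\sign$ is trivial on~$\G_1(E)$.  In
particular, regular moduli spaces of irreducible $SU(2)$ instantons are
orientable on every closed oriented 4-orbifold.
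\end{enumerate}
\end{corollary}

\begin{proof}
In~(i) we have $\nu_g=1$.  In~(ii) only a seam on which $E_x$ is irreducible
can contribute, and on the closure of such a seam $g$ is the constant $1$ or
the constant~$-1$.  Choose a real function $\psi$ which equals~$\pi$ at the
corners where $g=-1$ and vanishes at the other corners.  Replace $g$ by the
homotopic element $e^{i\psi}g$, and then deform it to be the identity at the
corners where it is not scalar.  The second step does not affect the seams in
question.  On each of them $\nu=\pm e^{i\psi}$, and if the seam is an arc
then $\psi$ has the same value at both ends.  So the degree is zero.
\end{proof}

\begin{remark}
Automorphisms of a $PU(N)$-bundle which do not lift to~$\G(E)$ are not
covered by Theorem~\ref{thm:formula}.
\end{remark}

\section{Sheets and Nonorientable Moduli Spaces}\label{sec:4}

\subsection*{The criterion}

Three facets meet locally along a seam.  If the group is~$A_4$ their orders
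are $2,3,3$.  The two of order three, together with the seam, are the
homeomorphic image of the plane fixed by a subgroup of order three.  At every
other seam each axis of order at least three is reversed by an element of the
group, and the corresponding facet ends there.  Up to conjugacy there is no
such axis for~$D_2$, there is one for $D_n$ with $n\ge3$, and there are two,
of different orders, for each of $S_4$ and~$A_5$.

\begin{definition}
A \emph{sheet} is a connected component of the union of the facets of order
at least three and the seams with group~$A_4$.  It is \emph{bordered} if its
closure contains a seam whose group is not~$A_4$.
\end{definition}

\noindent
A sheet is a surface.  Locally it is the fixed set of a cyclic group~$C$ of
some order $n\ge3$.  A local orientation of the sheet orients the normal
plane, and so determines a faithful character $\chi$ of~$C$.  The opposite
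orientation determines~$\bar\chi$.

\begin{theorem}\label{thm:criterion}
For a closed oriented 4-orbifold~$X$ the following are equivalent.
\begin{enumerate}[(i)]
\item The character $\sign$ is trivial on $\G(E)$ for every Hermitian vector
bundle~$E$.
\item It is trivial on $\G_1(E)$ for every $SU(N)$ vector bundle~$E$ and
every~$N$.
\item Every bordered sheet of~$X$ is orientable.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $(E,g)$ by $(E\oplus\det E^{-1},\,g\oplus\det g^{-1})$ does not
change~$w(g)$, so (i) and~(ii) are equivalent.

Assume~(iii).  Deform $g$ to be the identity near the corners and at one
point of each circular seam.  Then each function $\det g_\rho$ has a degree
along each seam.  Orient the bordered sheets.  On each of them let $\delta$ be
the determinant of~$g$ on the sum of the $\chi^k$-isotypic subspaces of~$E$
for $0<k<n/2$.  Remove small balls about the corners and complete each sheet
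to a compact oriented surface with boundary.  The function $\delta$ extends
to this surface, so its total degree on the boundary is zero.

The boundaries consist of curves near the corners, on which $\delta=1$, and
of one copy of a seam for each conjugacy class of reversed axes of order at
least three in its group.  On the copy belonging to an axis with rotation
group~$C$ we have $\delta=\prod_\rho(\det g_\rho)^{n_C(\rho)}$.  Here
$n_C(\rho)$ is half the dimension of the part of~$\rho$ on which $C$ acts by
nonreal characters.  We claim that
\begin{equation}\label{eq:table}
  \sum_C n_C(\rho)\equiv\dim\rho-1\pmod2 .
\end{equation}
For $D_2$ and~$A_4$ the sum is empty and all $\rho$ have odd dimension.  For
$D_n$ with $n\ge3$ the single term is $0$ if $\dim\rho=1$ and is $1$ if
$\dim\rho=2$.  The remaining cases are read from the character tables:
\begin{equation*}
\begin{array}{c|ccccc}
 S_4:\ \dim\rho&1&1&2&3&3\\ \hline
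 |C|=3&0&0&1&1&1\\
 |C|=4&0&0&0&1&1
\end{array}
\qquad
\begin{array}{c|ccccc}
 A_5:\ \dim\rho&1&3&3&4&5\\ \hline
 |C|=3&0&1&1&1&2\\
 |C|=5&0&1&1&2&2
\end{array}
\end{equation*}
By~\eqref{eq:table} the sum of the boundary degrees is congruent to~$w(g)$.
Thus $w(g)=0$, which proves~(i).

Conversely, let $\Sigma$ be a nonorientable bordered sheet.  Choose a
triangle $\Delta_0$ of~$\Sigma$ with an edge $e_0$ in a seam whose group is
not~$A_4$.  Choose triangles $\Delta_0,\Delta_1,\dots,\Delta_m=\Delta_0$
of~$\Sigma$, with $\Delta_{j-1}$ and~$\Delta_j$ adjacent along an edge $e_j$
of~$\Sigma$, such that an orientation carried along the sequence comes back
reversed.  For $j\ge1$ orient $e_j$ as part of $\partial\Delta_{j-1}$, and
orient $e_0$ as part of~$-\partial\Delta_0$.  For $0\le j\le m$ define the
virtual representation
\begin{equation*}
  y_j=\Ind_C^{G_{e_j}}(\chi-1)\in R(G_{e_j}),
\end{equation*}
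where $\chi$ is determined by the orientation carried to that stage.

Rotation groups about distinct axes meet trivially, and $\chi-1$ restricts to
zero on the trivial group.  So Mackey's formula shows that for $j\ge1$ the
class $y_j$ restricts to $\chi-1$ on the isotropy groups of $\Delta_{j-1}$
and~$\Delta_j$, and to zero on those of the other triangles containing~$e_j$.
Similarly, $y_0$ restricts to $\chi+\bar\chi-2$ on~$\Delta_0$ and to zero on
the other triangles containing~$e_0$.  Label $e_j$ by~$y_j$, adding labels
with signs if an edge is repeated, and label all other edges by zero.  Then
the signed sum of the restricted labels around each triangle vanishes.
Indeed, for $0<j<m$ the terms from $e_j$ and~$e_{j+1}$ cancel on~$\Delta_j$.
On $\Delta_0$, with its initial orientation, the terms from $e_1$, $e_m$,
and~$e_0$ are
\begin{equation*}
  (\chi-1)+(\bar\chi-1)-(\chi+\bar\chi-2)=0 .
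\end{equation*}

Take a vector bundle $E$ of rank $N\ge2$ such that each $E_x$ contains every
irreducible representation of~$G_x$.  A sum of tensor powers of
$TX\otimes\CC$ will do, since $G_x$ acts faithfully on~$T_xX$.  Then
$\pi_1\bigl(U(E_x)^{G_x}\bigr)=R(G_x)$, and inclusion of centralizers induces
restriction of representations.  Define $g$ over~$\Gamma$ to be the identity
at the vertices and a loop in the class of the label on each edge.  We have
just shown that $g$ extends over the triangles.  It extends over the
3-simplices because $\pi_2U(N)=0$.  Hence it extends over the complement of
finitely many nonsingular points, which we enclose in one nonsingular
ball~$B$.  Let $A$ be a connection which is trivial near~$B$.  The relative
Chern--Simons form of $A$ and~$g^*A$ is closed on $X\setminus B$.  By Stokes'
theorem $\int_{\partial B}\tr(g^{-1}dg)^3=0$, and so $g$ extends over~$B$.

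For $j\ge1$ the group $G_{e_j}$ is cyclic or~$A_4$, so only $e_0$ contributes
to~$w(g)$.  Write $y_0=\sum k_\rho\,\rho$.  Since $\sum k_\rho\dim\rho=0$,
Frobenius reciprocity gives
\begin{equation*}
  w(g)\equiv\sum k_\rho(\dim\rho-1)\equiv\sum k_\rho^2
  =\langle\chi-1,\ \chi+\bar\chi-2\rangle_C=3 .
\end{equation*}
Therefore $\sign(g)=-1$, and (i) fails.
\end{proof}

\subsection*{An example}

Theorem~\ref{thm:criterion} concerns the space of all connections.  The
obstruction is also detected by instantons.  Let $T=\CC/(\ZZ+i\ZZ)$, with
coordinate $z=z_1+iz_2$, and fix $n\ge3$.  Let $D_n$ act on
$\mathbb{CP}^1\times T$ by
\begin{equation*}
  r(\zeta,z)=(e^{2\pi i/n}\zeta,\,z),\qquad
  \sigma(\zeta,z)=(\bar\zeta,\,i\bar z),
\end{equation*}
and let $X$ be the quotient.  Note that $\sigma$ exchanges $z_1$ and~$z_2$.
There are two sheets, at $\zeta=0$ and $\zeta=\infty$.  Each is a M\"obius
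band bordered by the circle $z_1=z_2$.  Let $h_t$ be the product of the round
metric of area~$1$ and the flat square metric of area~$t$.

\begin{theorem}\label{thm:example}
There are a $U(2)$ vector bundle $E\to X$ and an open interval of values
of~$t$ for which the moduli space of $h_t$-anti-self-dual connections on~$E$
has a component which is a closed nonorientable 3-manifold.  All connections
in this component are irreducible and regular.  Furthermore, for every
$N\ge3$ there is an $SU(N)$ vector bundle over~$X$ for which $\sign$ is
nontrivial on~$\G_1$.
\end{theorem}

\begin{proof}
Let $L$ be the external product of the line bundle $\mathcal O([0])$ on
$\mathbb{CP}^1$, with its natural action of~$r$, and a line bundle of
degree~$-1$ on~$T$.  Then $E=L\oplus\sigma^*L$ is $D_n$-equivariant.  Its
isotropy representation is irreducible on the seam at $\zeta=0$ and is a sum
of two characters on the seam at $\zeta=\infty$.  The gauge transformation
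\begin{equation*}
  g=\diag\bigl(e^{2\pi iz_1},\,e^{2\pi iz_2}\bigr)
\end{equation*}
has $w(g)=1$, so $\sign(g)=-1$.  The last assertion follows on passing to
$E\oplus\det E^{-1}\oplus\CC^{N-3}$.

The invariant connections on~$L$ with harmonic curvature are parametrized, up
to gauge, by a 2-torus~$J$.  They induce pairwise inequivalent connections
$A_\theta$, $\theta\in J$, on~$E$.  These are irreducible over~$X$, since
$\sigma$ exchanges the summands.  They are anti-self-dual for~$h_1$.  The
derivative in~$t$ of the self-dual curvature at $t=1$ is a nonzero multiple
of $\Phi=\Omega\otimes\diag(i,-i)$, where $\Omega$ is the K\"ahler form.

We compute the cohomology of the deformation complex of~$A_\theta$ on the
K\"ahler surface~\cite[\S6.4]{DK} and take invariants.  The diagonal matrices
contribute $H^0=\RR$, $H^1=T_\theta J$, and $H^+=\RR\Phi$.  The off-diagonal
matrices form the line bundle $\mathcal N=L\otimes\sigma^*L^{-1}$, on which
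$\sigma$ acts antilinearly.  It is the external product of
$\mathcal O(2[0])$ and a line bundle of degree~$-2$.  By the K\"unneth
formula $\mathcal N$ and $\mathcal N^{-1}$ have sheaf cohomology only in
degree one, so they do not contribute to $H^0$ or~$H^+$.  The space
$H^0(\mathcal O(2[0]))$ has basis $1,\zeta^{-1},\zeta^{-2}$, and its
$r$-invariant part is a line because $n\ge3$.  The space
$H^1(\mathcal O(-2[0]))$ is dual to the span of $d\zeta/\zeta^2$ and has no
invariants.  Thus $H^1(\mathcal N)^r\cong\CC^2$ and
$H^1(\mathcal N^{-1})^r=0$.  The $\sigma$-invariants form a real
plane~$H_\theta$, which consists of $\mathcal N$-valued $(0,1)$-forms.  These
planes form a vector bundle $H\to J$.  The determinant line bundle over~$J$
is isomorphic to $\det H$.  One of the basic loops of~$J$ is closed up by the
gauge transformation~$g$, so $w_1(H)\ne0$.

Let $\M$ be the space of pairs $(t,[A])$ with $A$ anti-self-dual for~$h_t$.
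The $t$-derivative of the equation spans $H^+$.  Hence $\M$ is a 4-manifold
near $\{1\}\times J$, its tangent space there is $T_\theta J\oplus H_\theta$,
and the function $t$ is critical along~$J$.  Expand the equation to second
order and pair with~$\Phi$.  This shows that the Hessian of~$t$ on
$v\in H_\theta$ is a fixed nonzero multiple of
\begin{equation*}
  \int\Omega\wedge\tr\bigl(\diag(i,-i)\,v\wedge v\bigr)
  =-2\int\Omega\wedge i\,b\wedge\bar b,\qquad
  v=\begin{pmatrix}0&b\\-\bar b&0\end{pmatrix}.
\end{equation*}
As $b$ has type $(0,1)$, this form is definite.  By the Morse--Bott lemma,
for $t$ close to~$1$ on one side the level set has a component diffeomorphic
to the circle bundle~$S(H)$.  On it $dt\ne0$, which means that $H^+=0$ for
the metric~$h_t$.  Finally, $w_1$ of~$S(H)$ is the pullback of~$w_1(H)$, and
the pullback is nonzero because the fibers are connected.
\end{proof}

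\section{Consistent Orientations, Webs, and Foams}\label{sec:5}

\subsection*{Closed orbifolds}

Call an $SU(N)$-bundle \emph{diagonal} if each of its isotropy
representations is a sum of lines.  Corollary~\ref{cor:orientable} shows that
its moduli spaces are orientable.  Floer theory adds up contributions from
different bundles, so we must now compare their orientations.  Isomorphisms
of $SU(N)$-bundles are understood to have determinant one.  For the orbifolds
defined by foams the next lemma is in~\cite[\S2.4]{KM4}.

\begin{lemma}\label{lem:points}
Let $E,E'$ be locally isomorphic diagonal $SU(N)$-bundles over~$X$.  There is
an isomorphism $\phi\colon E\to E'$ over the complement of a finite set~$S$
of points with cyclic isotropy.  If an isomorphism is given outside a compact
set~$P$, we may take $\phi$ to agree with it outside any given neighborhood
of~$P$, and $S$ to lie in that neighborhood.
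\end{lemma}

\begin{proof}
The equivariant isomorphisms $E_x\to E'_x$ form a torsor for the connected
group $S\bigl(U(m_1)\times\dots\times U(m_k)\bigr)$.  So $\phi$ exists over
the 1-skeleton.  It extends over a nonsingular triangle since $SU(N)$ is
simply connected, and it extends over a triangle in a facet once the
barycenter is removed.  The boundary of a 3-simplex, with or without
punctures, has the homotopy type of a complex of dimension at most two.  So
does the boundary of a 4-simplex with at least one puncture.  As $SU(N)$ is
2-connected, $\phi$ extends over such simplices with no new punctures.  From
each remaining 4-simplex remove the barycenter.  For the relative statement
use a fine triangulation and keep the given isomorphism on the simplices
which miss~$P$.
\end{proof}

We express consistency by means of excision.  Suppose closed orbifolds
$X_1,X_2$ contain a common open set~$U$, and $P\subset U$ is compact.  Suppose
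$E_j,E'_j$ are bundles over~$X_j$ with compatible identifications $E_1=E_2$
and $E_1'=E_2'$ over~$U$, and $E_j=E_j'$ over $X_j\setminus P$.  Choose a
function $\theta$ with compact support in~$U$ which equals $\pi/2$ near~$P$.
The matrix
\begin{equation}\label{eq:rotation}
  R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\
  \sin\theta&\cos\theta\end{pmatrix}
\end{equation}
carries pairs of sections of $W\otimes\ad E_1'$ and $W\otimes\ad E_2$
isometrically to pairs of sections of $W\otimes\ad E_1$ and
$W\otimes\ad E_2'$.  It intertwines the symbols, so by~(P3) it induces
\begin{equation*}
  \ex\colon\Lambda(\ad E_1')\otimes\Lambda(\ad E_2)\longrightarrow
  \Lambda(\ad E_1)\otimes\Lambda(\ad E_2').
\end{equation*}

\begin{theorem}\label{thm:consistent}
For locally isomorphic diagonal $SU(N)$-bundles $E,E'$ over a closed oriented
4-orbifold there is a canonical bijection
$\tau_{E',E}\colon\Lambda(\ad E)\to\Lambda(\ad E')$.  It preserves parity and
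satisfies:
\begin{enumerate}[(i)]
\item every isomorphism $E\to E'$ induces $\tau_{E',E}$;
\item $\tau_{E'',E'}\circ\tau_{E',E}=\tau_{E'',E}$;
\item $\ex=\tau_{E_1,E_1'}\otimes\tau_{E_2',E_2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a bundle $F$ locally isomorphic to~$E$.  Choose $\phi$ and~$S$ as in
Lemma~\ref{lem:points}, and let $B$ be a union of small closed balls about
the points of~$S$.  A cyclic group fixes a nonzero vector of~$\Lambda^+$, so
we can choose a unit section $\omega$ near~$B$.  Write $V=V(E,F)$ and
$V'=V(E',F)$, and define $\tau^F$ as the composition
\begin{equation}\label{eq:tau}
  \Lambda(\ad E)\cong\Lambda(V)\cong\Lambda_{B,\omega}(V)
  \xrightarrow{\;\phi\;}\Lambda_{B,\omega}(V')
  \cong\Lambda(V')\cong\Lambda(\ad E').
\end{equation}
The outer maps use the complex orientations of the last two summands
of~\eqref{eq:V}, and the inner ones are~\eqref{eq:localize}.  Each map
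preserves parity.  The composition is unchanged if we shrink the balls or
deform~$\omega$.  It is also unchanged if we move a point of~$S$ slightly
within its stratum, since this alters $\phi$ only inside~$B$.

Consider two choices $(\phi_1,S_1,\omega_1)$ and $(\phi_2,S_2,\omega_2)$.
Move $S_2$ to be disjoint from~$S_1$.  Take a triangulation so fine that the
points of $S_1\cup S_2$ lie in disjoint closed simplices away from the seams,
and then move the points off~$\Gamma$.  At a nonsingular point all germs of
unit sections are homotopic.  At a point of a facet the homotopy class of a
germ is determined by its value.  So by Lemma~\ref{lem:omega} we may assume
that $\omega_1$ and~$\omega_2$ are restrictions of one section over
$X\setminus\Gamma$ of the kind used in~\S\ref{sec:3}.  By transitivity of
localization we may replace $\Lambda_{B,\omega}$ by~$\Lambda_\Gamma$
in~\eqref{eq:tau} for both choices.  The two compositions then differ by the
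action of~$\hat g$ on~$\Lambda_\Gamma(V)$, where $g=\phi_2^{-1}\phi_1$ is
defined near~$\Gamma$.  Deform $g$ to be the identity at the vertices.  Since
$E$ is diagonal, Proposition~\ref{prop:local} shows that the action is
trivial.  Thus $\tau^F$ depends at most on~$F$.  For fixed~$F$, we obtain (i)
by taking $S$ empty, and (ii) by composing isomorphisms with disjoint
singular sets.

For~(iii), use any auxiliary bundles $F_1,F_2$ which are identified over~$U$;
for example, $F_j=E_j$.  Then \eqref{eq:rotation} acts on sections with
coefficients in the bundles~\eqref{eq:V}.  On the complex summands it is
complex linear and intertwines the symbols of~\eqref{eq:D}, so it preserves
their complex orientations.  Choose $\phi$ to be the given identification
outside the interior of $\{\theta=\pi/2\}$, with $B$ inside that interior.
Use the same $\phi$, $B$, $\omega$, and~$f$ on both orbifolds, with $f$
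supported in~$U$.  Then $R_\theta$ intertwines the symbols~\eqref{eq:sf}
throughout the deformation, so it commutes with localization.  After
localizing, identify $E'_j$ with~$E_j$ by~$\phi$.  Now $R_\theta$ is an
automorphism of $L^2(X_1\setminus B)\oplus L^2(X_2\setminus B)$, and the path
$R_{r\theta}$, $0\le r\le1$, joins it to the identity.  By~(P3),
\begin{equation}\label{eq:exF}
  \ex=\tau^{F_1}_{E_1,E_1'}\otimes\tau^{F_2}_{E_2',E_2}.
\end{equation}

It remains to remove the dependence on~$F$.  Apply~\eqref{eq:exF} to two
copies of $(X,E,E')$, with $P=S$ and $U$ a union of small balls.  Any two
auxiliary bundles are isomorphic over this~$U$.  The left hand side does not
involve~$F_2$, so neither does~$\tau^{F_2}$.
\end{proof}

\begin{remark}
The summand $\Hom(F,E)$ cannot be left out of~\eqref{eq:tau}.  At a point of
a facet the two choices $\pm\omega$ are not homotopic.  For the bundles
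of~\cite{KM4}, adding a half-instanton at such a point changes the index
by~$6$.  Conjugate complex structures on a real 6-dimensional space give
opposite orientations, and on a nonorientable facet neither can be preferred.
\end{remark}

\subsection*{Cobordisms}

Let $Z\colon Y_0\to Y_1$ be a compact oriented orbifold cobordism.  Fix a
twist and a local isomorphism class of diagonal $SU(N)$-bundles on it.  Let
$\alpha,\beta$ be irreducible nondegenerate critical points of perturbed
Chern--Simons functionals on $Y_0,Y_1$.  Suppose $E\to Z$ is a bundle in our
class whose boundary values are identified with the bundles which carry
$\alpha$ and~$\beta$.  After we attach cylindrical ends, the perturbed
operator~\eqref{eq:D} is Fredholm, and it has a set of orientations
$\Lambda(Z,E;\alpha,\beta)$.  The pair consisting of $E$ and its boundary
identifications records the homotopy class of path from $\alpha$ to~$\beta$.

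We use the standard linear gluing theorem; see~\cite[Chapter~3 and
\S5.4]{D2}, and~\cite{KM2} for singular connections.  In terms of the skew
operators~\eqref{eq:Q} it reads as follows.  When pieces are joined along
long necks, cutting off and projecting identifies the sum of their kernels
with the span of the small eigenvectors of the glued operator, and the rest
of the spectrum stays uniformly away from zero.  The resulting bijections of
orientation sets are associative.  The perturbations are bounded operators
which act slice by slice on the necks, and they do not change the symbols.

\begin{proposition}\label{prop:gluing}
The sets $\Lambda(Z,E;\alpha,\beta)$ for different~$E$ are canonically
identified with a single graded set $\Lambda(Z;\alpha,\beta)$.  Gluing
descends to associative bijections
\begin{equation}\label{eq:glue}
  \Lambda(Z;\alpha,\beta)\otimes\Lambda(Z';\beta,\gamma)\longrightarrow
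  \Lambda(Z\cup Z';\alpha,\gamma).
\end{equation}
\end{proposition}

\begin{proof}
A \emph{cap} is a cobordism $Y_1\to Y_0$ with a diagonal bundle which has the
given boundary values.  One example is the reverse of $(Z,E)$.  Attach the
same cap to $(Z,E)$ and to $(Z,E')$.  Theorem~\ref{thm:consistent} and
gluing give a parity preserving bijection
$\tau\colon\Lambda(Z,E;\alpha,\beta)\to\Lambda(Z,E';\alpha,\beta)$.

We show that $\tau$ does not depend on the cap.  Two caps give closed
orbifolds $X_1,X_2$ and bijections $\tau_1,\tau_2$.  Give the necks
length~$\ell$, and let $\theta$ fall from $\pi/2$ on~$Z$ to~$0$ on the caps
with derivative $O(1/\ell)$.  Then $R_\theta$ intertwines the skew
differential operators up to an error of norm $O(1/\ell)$.  Because of the
spectral gap, for large~$\ell$ the map $\ex$ is computed by applying
$R_\theta$ to small eigenvectors and projecting.  Kernel elements on the
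pieces decay exponentially.  So, up to a small error, $R_\theta$ fixes the
kernels on the caps and exchanges those on the two copies of~$Z$, multiplying
one of them by~$-1$.  The last two kernels have the same parity~$p$.  The
exchange and the factor~$-1$ each contribute $(-1)^p$, and therefore
\begin{equation*}
  \ex(o'\otimes o_1\otimes o\otimes o_2)=o\otimes o_1\otimes o'\otimes o_2 ,
\end{equation*}
where $o,o'$ are orientations for $E,E'$ and $o_1,o_2$ are orientations for
the caps.  By Theorem~\ref{thm:consistent}(iii) this element also equals
$\tau_1^{-1}o'\otimes o_1\otimes\tau_2o\otimes o_2$.  Setting $o'=\tau_1o$
gives $\tau_1=\tau_2$.

By Theorem~\ref{thm:consistent}(i),(ii) the bijections $\tau$ form a
transitive system which contains those induced by isomorphisms.  This defines
$\Lambda(Z;\alpha,\beta)$.  The union of $Z'$ with a cap for $Z\cup Z'$ is a
cap for~$Z$.  Using this cap, associativity of gluing shows that gluing
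commutes with a change of bundle on~$Z$.  The same argument applies to~$Z'$;
any signs from reordering factors appear on both sides, since $\tau$
preserves parity.
\end{proof}

\subsection*{Integral instanton homology}

We recall what we need from~\cite[\S\S2--3]{KM4}.  A web in a 3-manifold, or
a foam in a 4-manifold, is the singular set of a \emph{bifold}, an orbifold
whose isotropy groups are elementary abelian of order at most eight.  Facets
need not be orientable.  The bundles have rank three, and an isotropy group
of order two is required to act by $\diag(1,-1,-1)$.  This determines the
representations of the larger groups, and they are sums of lines.  To exclude
reducible connections, a 3-dimensional bifold $Y$ is summed at a framed
basepoint with $S^3/(\ZZ/3\times\ZZ/3)$, giving~$Y^\sharp$.  A cobordism $Z$
is summed along an arc joining the basepoints, giving~$Z^\sharp$.  The extra
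summand carries a fixed twist, and its isotropy groups of order three act
with three distinct eigenvalues.  The gauge group is~$\G_1$.  Thus all
bundles which occur over a given~$Z^\sharp$ are diagonal and locally
isomorphic, and Proposition~\ref{prop:gluing} applies.

After a perturbation there are finitely many critical points, all irreducible
and nondegenerate, and the moduli spaces are regular.  The differential and
the cobordism maps of~$\Ls$ count isolated solutions modulo two.  A bubble
lowers the formal dimension by at least six on the bifold~\cite[\S2]{KM4},
and by at least four on the locus of order three~\cite{KM2}.  So the
one-dimensional spaces which prove the identities among these maps have no
ends due to bubbling.

A \emph{projective functor} to abelian groups is a functor to the category in
which a homomorphism is identified with its negative.

\begin{theorem}\label{thm:webs}
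There is a projective functor $\Ls(-;\ZZ)$ from the category of bifolds and
bifold cobordisms, with basepoints as above, to finitely generated abelian
groups with a relative $\ZZ/2$-grading.  It is the homology of free chain
complexes and chain maps whose reductions modulo two are those which
define~$\Ls$.
\end{theorem}

\begin{proof}
Write $\Lambda(\alpha,\beta)$ for the set which
Proposition~\ref{prop:gluing} attaches to the cylinder on~$Y^\sharp$.  If
there are no critical points the complex is zero.  Otherwise fix one,
$\alpha_0$, and put
\begin{equation*}
  C(Y)=\bigoplus_\alpha\ZZ\Lambda(\alpha_0,\alpha),
\end{equation*}
where $\ZZ\Lambda$ is the infinite cyclic group whose two generators are the
elements of~$\Lambda$.  It is graded by parity.  A trajectory of index one
from $\alpha$ to~$\beta$ has its kernel oriented by translation.  Whatever
its homotopy class, it thereby determines an element
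of~$\Lambda(\alpha,\beta)$, and so by~\eqref{eq:glue} an isomorphism
$\ZZ\Lambda(\alpha_0,\alpha)\to\ZZ\Lambda(\alpha_0,\beta)$.  The
differential~$\partial$ is the sum of these isomorphisms.

For a cobordism $Z$ let $\alpha_0,\beta_0$ be the base critical points, and
choose $\mu\in\Lambda(Z^\sharp;\alpha_0,\beta_0)$.  An isolated instanton with
limits $\alpha,\beta$ has an invertible operator, so it determines an element
of $\Lambda(Z^\sharp;\alpha,\beta)$.  This element and~$\mu$ give an
isomorphism $\ZZ\Lambda(\alpha_0,\alpha)\to\ZZ\Lambda(\beta_0,\beta)$ by way
of
\begin{equation*}
  \Lambda(\alpha_0,\alpha)\otimes\Lambda(Z^\sharp;\alpha,\beta)\cong
  \Lambda(Z^\sharp;\alpha_0,\beta)\cong
  \Lambda(Z^\sharp;\alpha_0,\beta_0)\otimes\Lambda(\beta_0,\beta).
\end{equation*}
Let $m_Z$ be the sum of these isomorphisms.  Reversing $\mu$ replaces $m_Z$
by~$-m_Z$.

From here the argument is the usual one for an associative system of
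orientation sets~\cite[\S5.4]{D2},~\cite{KM2}.  Consider an arc in the space
of unparametrized trajectories from $\alpha$ to~$\gamma$.  By
Proposition~\ref{prop:gluing}, the contribution to~$\partial^2$ of the broken
trajectory at either end is the glued orientation in $\Lambda(\alpha,\gamma)$.
That orientation is given by translation together with the outward direction
along the arc, in a fixed order.  Hence the two ends cancel and
$\partial^2=0$.  The same count on~$Z^\sharp$ shows that $m_Z$ commutes
with~$\partial$ up to the sign dictated by the gradings.  For a path of
metrics and perturbations it gives a chain homotopy, and stretching a neck
shows that $m_{Z\cup Z'}$, defined with $\mu\otimes\mu'$, is homotopic to
$m_{Z'}m_Z$.  A product cobordism with constant data induces~$\pm1$.  It
follows that the homology is independent of the metric, the perturbation,
and~$\alpha_0$, up to isomorphisms which are canonical up to sign, and that
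it is a projective functor.  Reduction modulo two forgets the orientations.
\end{proof}

A \emph{Tait coloring} of a web assigns one of three colors to each edge so
that all three appear at each vertex.

\begin{corollary}
If $K\subset\RR^2\subset S^3$ is a planar web, then the rank of
$\Ls(S^3,K;\ZZ)$ is the number of Tait colorings of~$K$, and the group has no
2-torsion.
\end{corollary}

\begin{proof}
Let $t(K)$ be the number of Tait colorings.  Kronheimer and Mrowka prove
in~\cite{KM4} that $\Ls(S^3,K)$ has dimension~$t(K)$ over~$\FF_2$.  They also
prove that its Euler characteristic is, up to sign, the value at~$1$ of the
Yamada polynomial of~$K$, and for a planar web that value is~$\pm t(K)$.
Hence the rank of the integral group is at least~$t(K)$.  By the universal
coefficient theorem, $t(K)$ equals the rank plus twice the number of cyclic
summands in the 2-primary torsion.  Both assertions follow.
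\end{proof}

We do not know whether a planar web can have odd torsion, and we have not
examined the signs in the skein exact triangles of~\cite{KM4}.

\end{document}
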